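\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newlist{enum}{enumerate}{1}
\setlist[enum]{label=(\alph*),nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inn}{\operatorname{int}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\pay}[1]{\underline{#1}}

\begin{document}

\title{A short proof of the $3n/4$ bound for $3$-degenerate induced subgraphs of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $3$-degenerate if it can be emptied by repeatedly removing a vertex of degree at most $3$. We give a short, self-contained proof of the theorem of Gu, Kierstead, Oum, Qi and Zhu that a planar graph on $n\ge2$ vertices has a $3$-degenerate induced subgraph on at least $(3n+2)/4$ vertices.
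\end{abstract}

\section{Introduction}

All graphs considered are finite and simple. For a vertex $v$ of a graph $G$, we write $N_G(v)$ for its set of neighbours and $d_G(v)$ for its degree. A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ later neighbours.

The search for large $k$-degenerate induced subgraphs goes back to Alon, Kahn and Seymour~\cite{AKS}. Following~\cite{GKOQZ}, let $\alpha_k(G)$ be the largest order of a $k$-degenerate induced subgraph of $G$, and let $\bar\alpha_k$ be the infimum of $\alpha_k(G)/|V(G)|$ over all non-null planar graphs $G$.

Euler's formula gives $\bar\alpha_k=1$ for $k\ge5$, and the Four Colour Theorem gives $\bar\alpha_0=1/4$. For $k=1$, Borodin's acyclic $5$-colouring theorem~\cite{Borodin} yields $\bar\alpha_1\ge2/5$. The value $1/2$, conjectured by Albertson and Berman, was recently ruled out by Jung~\cite{Jung} and by Makarov~\cite{Makarov}, and Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ} then showed that $\bar\alpha_1\le25/52$. For $k=2$ one has $1/2\le\bar\alpha_2\le2/3$; see~\cite{GKOQZ}. For $k=4$ one has $8/9\le\bar\alpha_4\le11/12$, the lower bound being due to Lukot'ka, Maz\'ak and Zhu~\cite{LMZ}.

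Our subject is the case $k=3$, where the octahedron shows that $\bar\alpha_3\le5/6$. Gu, Kierstead, Oum, Qi and Zhu conjectured that this is the true value. They proved the following theorem, which improves a bound of $5/7$ attributed in~\cite{LMZ} to Oum and Zhu.

\begin{theorem}[Gu, Kierstead, Oum, Qi and Zhu~\cite{GKOQZ}]\label{main0}
If $G$ is a planar graph with $n\ge2$ vertices, then $\alpha_3(G)\ge(3n+2)/4$. In particular, $\bar\alpha_3\ge3/4$.
\end{theorem}

The proof in~\cite{GKOQZ}, which is the only earlier one we know, takes more than twenty pages. It is an induction on an auxiliary inequality for plane graphs. That inequality has a bonus for boundary vertices and a correction term counting packings of seven exceptional graphs. Much of the work goes into controlling the correction term and into handling separating cycles of lengths $3$ and $4$.

We give a much shorter proof, which neither uses nor reproves the auxiliary inequality. The main change is to separate the induction from the count of boundary vertices. The induction is on Theorem~\ref{main0} itself, so it suffices to find one set of vertices that can be removed cheaply. We look for this set in an innermost non-empty triangle, and count boundary vertices only there. No separating triangles occur in that region, and no correction term is needed. We then choose a boundary vertex whose interior neighbours have no edges to other parts of the boundary. This leaves two local configurations to examine.

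Several ingredients come from earlier work. From~\cite{GKOQZ} we take the rule that one deletion is paid for by bringing four interior vertices to the boundary. The reductions for a boundary vertex of degree at least $6$ and for a boundary edge with degrees $4$ and $5$ also have counterparts there, as does the first step of our analysis of a boundary edge with degrees $5$ and $5$. Protecting one boundary edge in order to split along chords is Thomassen's device~\cite{Thomassen}, also used in~\cite{GKOQZ}. Lemma~\ref{choice} is a version of the removal step in the canonical ordering of $4$-connected triangulations due to Biedl and Derka~\cite{BD}. We prove everything we need, apart from the textbook facts recalled in Section~\ref{sec:notation}.

Section~\ref{sec:main} restates the theorem in terms of removal orders. In Section~\ref{sec:setup} we find a suitable disc in a smallest counterexample, and in Section~\ref{sec:disc} we record its properties. Section~\ref{sec:final} shows that this disc cannot exist.

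\section{Notation}\label{sec:notation}

For $S\subseteq V(G)$, let $G[S]$ be the subgraph induced by $S$, and let $N_G[S]$ consist of $S$ and all vertices with a neighbour in $S$. Paths and cycles are written by listing their vertices in order. An \emph{end-block} of $G$ is a block containing at most one cut-vertex of $G$. A graph with at least two blocks, connected or not, has at least two end-blocks.

For a cycle $C$ of a plane graph, \emph{inside} and \emph{outside} refer to the two open regions bounded by $C$. The subgraph drawn on or inside $C$ is the \emph{disc} $\inn[C]$.

Every planar graph with at least four vertices is a spanning subgraph of a plane triangulation. In such a triangulation every disc is $2$-connected, and the neighbours of each vertex, taken in rotational order, form a cycle. Finally, an outerplanar graph with at least four vertices has two non-adjacent vertices of degree at most $2$: extend it to a triangulated polygon and take two ears.

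\section{Main result}\label{sec:main}

We remove the vertices of a graph one at a time, and pay for those that still have at least four neighbours when their turn comes.

\begin{definition}
A \emph{removal order} of a set $S\subseteq V(G)$ is an ordering $s_1,\dots,s_m$ of $S$. The vertex $s_i$ is \emph{free} if it has degree at most $3$ in $G-\{s_1,\dots,s_{i-1}\}$, and \emph{paid} otherwise. The least number of paid vertices in a removal order of $S$ is denoted by $\cost_G(S)$.
\end{definition}

When we display a removal order, every vertex that is not underlined is free. Thus the order $\pay{p},q,r$ certifies that $\{p,q,r\}$ has cost at most $1$.

The cost of $S$ depends only on the neighbourhoods of the vertices of $S$, and it does not decrease when edges are added. By concatenating orders, we get
\begin{equation}\label{subadd}
\cost_G(S\cup S')\le\cost_G(S)+\cost_{G-S}(S')\qquad\text{whenever }S\cap S'=\emptyset.
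\end{equation}
The free vertices in a removal order of $V(G)$ induce a $3$-degenerate graph. So Theorem~\ref{main0} follows from the next statement.

\begin{theorem}\label{main}
If $G$ is a planar graph with $n\ge2$ vertices, then $4\cost_G(V(G))\le n-2$.
\end{theorem}

\section{Setup of the proof}\label{sec:setup}

Let $G$ be a counterexample to Theorem~\ref{main} with $n$ as small as possible. Some vertex must be paid, so $n\ge5$. After adding edges, we may assume that $G$ is a plane triangulation. All discs below are taken in $G$.

\begin{lemma}\label{global}
If $S\subseteq V(G)$ and $1\le|S|\le n-2$, then $|S|<4\cost_G(S)$. In particular, $G$ has minimum degree at least $4$, and every set of four vertices has cost at least $2$ in $G$.
\end{lemma}
\begin{proof}
If $4\cost_G(S)\le|S|$, then \eqref{subadd} and the minimality of $n$ give
\[4\cost_G(V(G))\le|S|+(n-|S|-2)=n-2,\]
a contradiction. The case $|S|=1$ gives the minimum degree. Since $K_5$ is not planar, it follows that $n\ge6$, so we may also take $|S|=4$.
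\end{proof}

Choose a triangle $abca$ such that the set $U$ of vertices inside it is non-empty and, subject to this, as small as possible. The outer triangle is a candidate. Put $T=\inn[abca]$. Any other triangle of $T$ passes through a vertex of $U$, so it has fewer than $|U|$ vertices inside, and hence none. Therefore
\begin{equation}\label{facial}
\text{every triangle of $T$ other than $abca$ bounds an inner face of $G$.}
\end{equation}

\begin{lemma}\label{start}
One of $a,b,c$ has at least three neighbours in $U$.
\end{lemma}
\begin{proof}
Let $a',b',c'\in U$ be the third vertices of the inner faces of $T$ on $bc$, $ca$, $ab$, respectively. They are distinct, because by \eqref{facial} a vertex of $U$ adjacent to all of $a,b,c$ would have degree $3$.

Suppose the lemma fails. Then $b'$ and $c'$ are the only neighbours of $a$ in $U$, so they are consecutive around $a$ and hence adjacent. By symmetry, $a',b',c'$ are pairwise adjacent. The six vertices thus span an octahedron, which is all of $T$ by \eqref{facial}. Now $a',b',c'$ have degree $4$ in $G$, and the order $\pay{c},a',b',c'$ contradicts Lemma~\ref{global}.
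\end{proof}

Say that $c$ has at least three neighbours in $U$. Call a set $R\subseteq U\cup\{c\}$ \emph{affordable} if $c\in R$, the graph $G[R]$ is connected, and
\[4\cost_G(R)\le1+|N_G[R]\cap U|.\]
The set $\{c\}$ is affordable, so we can fix an inclusion-maximal affordable set $R$. By Lemma~\ref{global}, $U\cup\{c\}$ is not affordable, and hence $U-R\ne\emptyset$. Moreover,
\begin{equation}\label{deg4}
d_{G-R}(v)\ge4\qquad\text{for all }v\in U-R.
\end{equation}
Indeed, a vertex $v$ violating this has a neighbour in $R$, because $d_G(v)\ge4$, and it is free once $R$ has been removed. Then $R\cup\{v\}$ would be affordable.

We next find a disc that is attached to the rest of $G-R$ only at the ends of one edge.

\begin{lemma}\label{disc}
There are a cycle $C$ and a set $A$ of two consecutive vertices of $C$ such that $D:=\inn[C]$ and $I:=V(D)-V(C)$ satisfy the following.
\begin{enum}
\item\label{closed} $D\subseteq T-R$, and every $v\in V(D)-A$ lies in $U$ and has $N_D(v)=N_{G-R}(v)$.
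\item\label{induced} $C$ is an induced cycle of $G$ of length at least $4$.
\item\label{touch} Every vertex of $V(C)-A$ has a neighbour in $R$, and no vertex of $I$ does.
\end{enum}
\end{lemma}
\begin{proof}
Put $H=T-R$. If $C$ is any cycle of $H$, then $c$ lies outside $C$, and so does the whole connected set $R$. Hence $\inn[C]\subseteq H$. Since discs are $2$-connected, every $2$-connected block of $H$ is the disc of its outer cycle.

We first find a pair $(C,A)$ satisfying \ref{closed}. If $H$ is $2$-connected, take its outer cycle and $A=\{a,b\}$. Otherwise $H$, which has at least three vertices, has an end-block $B$ not containing the edge $ab$. A vertex of $B$ that is not a cut-vertex of $H$ lies in no other block. So it belongs to $U$, and all its edges in $G-R$ lie in $B$. By \eqref{deg4}, $B$ is $2$-connected; let $C$ be its outer cycle. Vertices inside $C$ have all their edges in $B$, so if $B$ contains a cut-vertex of $H$, then this vertex is on $C$. Choose $A$ to contain that vertex if it exists, and arbitrarily otherwise.

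Now take a pair satisfying \ref{closed} with $|V(D)|$ minimum. A chord $pq$ of $C$ has an end not in $A$, so it lies in $D$ by \ref{closed}. It splits $D$ into two smaller discs. The one that does not contain the edge of $G[A]$ satisfies \ref{closed} with $\{p,q\}$ in place of $A$, a contradiction. So $C$ is induced. If $C$ were a triangle, then $D=C$ by \eqref{facial}, and the vertex of $V(C)-A$ would violate \eqref{deg4}. This proves \ref{induced}.

Let $v\in V(C)-A$. Its two neighbours on $C$ are non-adjacent, so $v$ has a neighbour outside $C$ in the triangulation $G$. By \ref{closed}, this neighbour is in $R$. Vertices of $I$ have all their neighbours in $D$. This proves \ref{touch}.
\end{proof}

Fix such $C$, $A$, $D$ and $I$. From now on, $N$ and $d$ without subscripts refer to $D$. Thus $d(v)\ge4$ for all $v\in V(D)-A$. For $W\subseteq V(D)$, put
\[\gain(W)=|N[W]\cap I|.\]

\begin{lemma}\label{local}
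If $W\subseteq V(D)-A$ meets $C$ and $D[W]$ is connected, then
\[\gain(W)<4\cost_D(W).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{disc}\ref{closed}, $W\subseteq U-R$ and $\cost_{G-R}(W)=\cost_D(W)$. By Lemma~\ref{disc}\ref{touch}, $G[R\cup W]$ is connected and $I\subseteq U-N_G[R]$. If the inequality fails, then \eqref{subadd} gives
\[4\cost_G(R\cup W)\le1+|N_G[R]\cap U|+\gain(W)\le1+|N_G[R\cup W]\cap U|.\]
So $R\cup W$ is affordable, contrary to the maximality of $R$.
\end{proof}

\section{Properties of the disc}\label{sec:disc}

By \eqref{facial}, every triangle of $D$ bounds an inner face. Hence, in $D$,
\begin{equation}\label{common}
\begin{gathered}
\text{the ends of an edge of $C$ have exactly one common neighbour, and}\\
\text{the ends of any other edge have exactly two.}
\end{gathered}
\end{equation}
The neighbours of a vertex $v\in V(C)$, in rotational order, form a path. Its ends are on $C$, and since $C$ is induced, its other $d(v)-2$ vertices are in $I$. So Lemma~\ref{local} with $W=\{v\}$ shows that
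\begin{equation}\label{four-five}
d(v)\in\{4,5\}\qquad\text{for all }v\in V(C)-A.
\end{equation}

\begin{lemma}\label{connected}
$D[I]$ is connected.
\end{lemma}
\begin{proof}
By Lemma~\ref{disc}\ref{induced}, every inner face of $D$, and every edge of $D$ not on $C$, is incident with a vertex of $I$. So the vertices of $I$ on an inner face form a non-empty clique, and the cliques of two inner faces sharing an edge intersect. The lemma follows, since one can pass from any inner face to any other by crossing edges not on $C$.
\end{proof}

\begin{lemma}\label{choice}
There is a vertex $x\in V(C)-A$ such that no vertex of $N(x)\cap I$ has two non-adjacent neighbours on $C$.
\end{lemma}
\begin{proof}
Write $C=p_0p_1\cdots p_rp_0$ with $A=\{p_0,p_r\}$. Consider the cycles of $D$ of the form
\[Z=zp_ip_{i+1}\cdots p_jz\qquad\text{with }z\in I\text{ and }j\ge i+2.\]
The common neighbour of $p_0$ and $p_r$ provides one. Choose $Z$ to enclose as few faces as possible, and let $x=p_{i+1}$. Then $x\notin A$, and every edge of $D$ at $x$ lies in $\inn[Z]$.

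Suppose $x$ is adjacent to $z$. Then $j=i+2$, since otherwise $zp_{i+1}\cdots p_jz$ would be a better choice. But now $zp_ixz$ and $zxp_jz$ bound faces, so $d(x)=3$, which is impossible.

Thus every $q\in N(x)\cap I$ lies inside $Z$, and its neighbours on $C$ are among $p_i,\dots,p_j$. If two of them were non-adjacent, they would give a cycle of the above form through $q$ that encloses fewer faces than $Z$.
\end{proof}

\section{The final contradiction}\label{sec:final}

Let $x$ be given by Lemma~\ref{choice}, and let $y$ and $x^*$ be its neighbours on $C$. They are non-adjacent, so we may assume that $y\notin A$. Let $yuv\cdots x^*$ be the path of neighbours of $x$; then $u,v\in I$. See Figure~\ref{fig}. By Lemma~\ref{choice}, the neighbours of $u$ and $v$ on $C$ are among $x,y,x^*$. So \eqref{common} gives
\begin{equation}\label{private}
N(u)\cap V(C)=\{x,y\},\qquad
N(v)\cap V(C)=\begin{cases}\{x,x^*\}&\text{if }d(x)=4,\\ \{x\}&\text{if }d(x)=5.\end{cases}
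\end{equation}

\begin{figure}[ht]
\centering
\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt},
         bk/.style={vx,fill=black}}
\begin{tikzpicture}[baseline=0pt]
\draw[very thick] (-2,0)--(2,0);
\node[vx,label=above:$x^*$] (xs) at (-1.5,0) {};
\node[vx,label=above:$x$] (x) at (0,0) {};
\node[vx,label=above:$y$] (y) at (1.5,0) {};
\node[vx,label=below left:$v$] (v) at (-0.45,-0.7) {};
\node[vx,label=below right:$u$] (u) at (0.45,-0.7) {};
\node[vx,label=below:$z$] (z) at (0,-1.8) {};
\draw (xs)--(v)--(u)--(y) (v)--(x)--(u) (v)--(z)--(u);
\draw (xs) to[out=-90,in=180] (z);
\draw (y) to[out=-90,in=0] (z);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[baseline=0pt]
\draw[very thick] (-3.2,0)--(3.2,0);
\node[vx,label=above:$x^*$] (xs) at (-2.7,0) {};
\node[bk,label=above:$x$] (x) at (-0.9,0) {};
\node[bk,label=above:$y$] (y) at (0.9,0) {};
\node[vx,label=above:$y^*$] (ys) at (2.7,0) {};
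\node[vx,label=below:$w$] (w) at (-1.8,-1.2) {};
\node[bk,label=below:$v$] (v) at (-0.9,-1.2) {};
\node[bk,label=below:$u$] (u) at (0,-1.2) {};
\node[vx,label=below:$v'$] (vp) at (0.9,-1.2) {};
\node[vx,label=below:$w'$] (wp) at (1.8,-1.2) {};
\draw (xs)--(w)--(v)--(u)--(vp)--(wp)--(ys);
\draw (w)--(x)--(v) (x)--(u)--(y) (vp)--(y)--(wp);
\end{tikzpicture}
\caption{The cases $d(x)=4$ (left) and $d(x)=d(y)=5$ (right). The thick line is part of $C$, and the black vertices form the set $W$.}\label{fig}
\end{figure}

\begin{lemma}\label{five}
$d(x)=d(y)=5$.
\end{lemma}
\begin{proof}
Suppose $d(x)=4$. For $s\in\{u,v\}$, the order $\pay{s},x$ and Lemma~\ref{local} give $\gain(\{s,x\})\le3$. By \eqref{private}, $s$ and all but two of its neighbours are in $I$, so $\gain(\{s,x\})\ge d(s)-1$. Hence $d(u)=d(v)=4$.

Let $z$ be the common neighbour of $u$ and $v$ other than $x$. By \eqref{private}, $z\in I$. The order $\pay{z},u,v,x$ gives $\gain(\{z,u,v,x\})\le3$, so $I=\{u,v,z\}$ by Lemma~\ref{connected}. By \eqref{private}, every vertex of $C$ other than $x,y,x^*$ now has degree at most $3$, and therefore belongs to $A$. As $z\notin N(x)$, we obtain
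\[N(z)\subseteq\{y,u,v,x^*\}\cup A.\]
The vertices $u,v,z$ have the same neighbours in $G$ as in $D$. So the order $\pay{y},u,v,z$ shows that $\cost_G(\{y,u,v,z\})\le1$, contrary to Lemma~\ref{global}.

Thus $d(x)=5$ by \eqref{four-five}. If $d(y)=4$, then $\gain(\{x,y\})=3+2-1=4$ by \eqref{common}, and the order $\pay{x},y$ contradicts Lemma~\ref{local}. So $d(y)=5$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $yuvwx^*$ and $xuv'w'y^*$ be the paths of neighbours of $x$ and $y$. The vertices $u,v,w,v',w'$ lie in $I$, and they are distinct by \eqref{common}. We may assume that
\begin{equation}\label{wlog}
N(u)\cap V(C)=\{x,y\},\qquad N(v)\cap V(C)=\{x\},\qquad vw'\notin E(D).
\end{equation}
Indeed, by \eqref{private} this can fail only if $vw'$ is an edge. In that case the cycle $xyw'vx$ has $v'$ inside, and it has $w$ and all of $V(C)-\{x,y\}$ outside. Hence $N(v')\cap V(C)=\{y\}$ and $v'w\notin E(D)$. So \eqref{wlog} holds after we exchange $(x,v,w,x^*)$ with $(y,v',w',y^*)$. The choice of $x$ in Lemma~\ref{choice} will not be used again.

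Let $W=\{x,y,u,v\}$. By \eqref{common}, the set $N[\{u,v\}]$ has $d(u)+d(v)-2$ vertices, and by \eqref{wlog} all of them except $x$ and $y$ are in $I$. It does not contain $w'$, because $vw'\notin E(D)$ and the only common neighbours of $u$ and $y$ are $x$ and $v'$. Therefore
\[\gain(W)\ge d(u)+d(v)-3\ge5.\]
If $d(u)=4$ or $d(v)=4$, then the order $\pay{v},u,x,y$ or $\pay{u},v,x,y$, respectively, contradicts Lemma~\ref{local}. On the other hand, the order $\pay{u},\pay{v},x,y$ gives $\gain(W)\le7$. It follows that
\[d(u)=d(v)=5\qquad\text{and}\qquad\gain(W)=7.\]
All four vertices of $W$ now have degree $5$, and $D[W]$ is $K_4$ minus the edge $vy$. Consequently,
\begin{equation}\label{diamond}
\text{once two adjacent vertices of $W$ are removed, the other two are free,}
\end{equation}
provided that we continue with a common neighbour of the first two.

We claim that $I\subseteq N[W]$. Otherwise, by Lemma~\ref{connected}, some $t\in N[W]\cap I$ has a neighbour in $I-N[W]$. Then $t\notin W$ and $\gain(W\cup\{t\})\ge8$. Choose $s\in W$ adjacent to $t$, and $s'\in W$ adjacent to $s$. The order $\pay{t},\pay{s'},s$, completed by \eqref{diamond}, shows that $\cost_D(W\cup\{t\})\le2$. This contradicts Lemma~\ref{local} and proves the claim.

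As $W$ is connected and meets $C$, it lies in the outer face of $D-W$. By the claim, every vertex of $D-W$ is on $C$ or has a neighbour in $W$, so $D-W$ is outerplanar. It has at least five vertices, so two non-adjacent vertices have degree at most $2$ in it. One of these, say $t$, is not in $A$, and hence $d(t)\ge4$.

The vertex $t$ is not adjacent to both $x$ and $u$, whose common neighbours are $y$ and $v$. Nor is it adjacent to both $y$ and $v$. To see this, note that $N(y)-W=\{v',w',y^*\}$. By \eqref{wlog}, $v$ is adjacent to neither $w'$ nor $y^*$, and an edge $vv'$ would make $uvv'u$ a face and force $d(u)=4$.

Thus $d(t)=4$, and $t$ has a neighbour $s\in\{x,u\}$ and a neighbour $s'\in\{y,v\}$. The vertices $s$ and $s'$ are adjacent. The order $\pay{s'},t,s$, completed by \eqref{diamond}, shows that $\cost_D(W\cup\{t\})\le1$. Since $\gain(W\cup\{t\})\ge7$, this contradicts Lemma~\ref{local}.
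\end{proof}

\end{document}
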